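\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lst}{\mathit{list}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt%
\endtrivlist}

\begin{document}
\title{Optimal Query Time for Five-Dimensional Range Reporting\\ and Three-Dimensional Range Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic word RAM data structures for orthogonal range reporting and range minima on $n$ points. They use $n\log^{O(1)}n$ space and construction time.

Our main structure reports the $k$ points in a five-dimensional box in $O(\log n/\log\log n+k)$ time, which is optimal. This query time was previously achieved only in four dimensions (Nekrich, 2021), and the best bound in five dimensions was $O((\log n/\log\log n)^2+k)$. In $d$ dimensions we lower the exponent of $\log n/\log\log n$ from $d-3$ to $\lfloor d/2\rfloor-1$, with an additional factor $(\log\log n)^2$ when $d\ge 7$.

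The same method answers three-dimensional range minima queries in optimal $O(\log n/\log\log n)$ time. Both optimal bounds extend to every word size $w$, and the space becomes linear when $w$ is at least a sufficiently large power of $\log n$.

Our main tool is a partition tree for a monotone function in which every monotone chain meets only a poly-logarithmic number of leaves.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}
\label{sec:intro}
A data structure for orthogonal range searching stores $n$ points in $d$ dimensions and answers questions about the points that lie in an axis-parallel query box. A \emph{reporting} query returns all of these points; we write $k$ for their number. If the points carry priorities, a \emph{range minima} query returns the one whose priority is smallest. In a \emph{dominance} query the box is bounded on only one side in each coordinate. The dimension $d$ is always a constant, $\eps>0$ is an arbitrary constant, and \emph{near-linear} means $n\log^{O(1)}n$.

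For near-linear space on the word RAM, the optimal query time was known for reporting in up to four dimensions and for range minima in up to two. We settle the next case of each problem. Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|c|c|}\hline
Problem & Ref. & Space & Query time\\ \hline
Reporting, $d\ge4$ & \cite{ChanLP11} & $O(n\log^{d-2+\eps}n)$ & $O(h^{d-3}\log\log n+k)$\\
Reporting, $d\ge4$ & \cite{Nekrich21} & $O(n\log^{d-2+\eps}n)$ & $O(h^{d-3}+k)$\\
Reporting, $d=5$ & Theorem~\ref{theor:five} & $n\log^{O(1)}n$ & $O(h+k)$, optimal\\
Reporting, $d=6$ & Theorem~\ref{theor:general} & $n\log^{O(1)}n$ & $O(h^2+k)$\\
Reporting, $d\ge7$ & Theorem~\ref{theor:general} & $n\log^{O(1)}n$ & $O(h^{\lfloor d/2\rfloor-1}(\log\log n)^2+k)$\\ \hline
Minima, $d=3$ & \cite{ChanLP11} + range tree & $O(n\log^{1+\eps}n)$ & $O(\log n)$\\
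Minima, $d=3$ & Theorem~\ref{theor:minima} & $n\log^{O(1)}n$ & $O(h)$, optimal\\ \hline
\end{tabular}
\caption{Earlier and new bounds on the word RAM, with $h=\Theta(\log n/\log\log n)$.}
\label{tab:results}
\end{table}

\paragraph{Multi-Dimensional Range Reporting.}
In two and three dimensions the query time $O(\log\log n+k)$ is achievable~\cite{AlstrupBR00,Chan13,ChanLP11} and optimal~\cite{PatrascuT06}. In four dimensions \Patrascu~\cite{Patrascu11} proved that a structure with $\sigma$ words of $w$ bits needs $\Omega(\log n/\log(\sigma w/n))$ time, even to decide whether a dominance range is empty. For near-linear space and $w=\Theta(\log n)$ this is $\Omega(\log n/\log\log n)$. Nekrich~\cite{Nekrich21} matched the lower bound in four dimensions and extended his structure to higher dimensions, at a cost of one factor $\log n/\log\log n$ per dimension. We show that the fifth dimension adds nothing to the query time.

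The earlier solutions treat three fixed coordinates with a three-dimensional structure and put the others into a range tree. A five-dimensional query then splits into $\Theta((\log n/\log\log n)^2)$ three-dimensional queries, one for each pair of tree levels. Our algorithm visits only a staircase of such pairs. We build a separate structure for each of the ten ways to choose the two range tree coordinates. Each of them may miss some points, but every point of the range is found by at least one. Behind this is the observation that, of any two queries, one is at least as large as the other in half of the coordinates. Finally, we show that the three-dimensional searches along a staircase take constant amortized time each.

In $d$ dimensions the same method gives the exponent $\lfloor d/2\rfloor-1$. This exponent is a natural limit. Rectangle stabbing in $m$ dimensions is a special case of dominance reporting in $2m$ dimensions, and Afshani, Arge and Larsen~\cite{AfshaniAL12} proved that it needs $\Omega(\log n\,(\log n/\log\log n)^{m-2})$ time on a pointer machine with near-linear space. For reporting in that model, Nekrich and Rahul~\cite{NekrichR23} obtained $O(\log^{d-3}n\log\log n+k)$ time.

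\paragraph{Range Minima Queries.}
Two-dimensional range minima can be found in optimal $O(\log\log n)$ time~\cite{ChanL11note,Nekrich21}. A range tree of degree $\log^{\eps}n$ on top of such a structure gives $O(\log n)$ time in three dimensions. A three-dimensional minimum decides a four-dimensional dominance emptiness query, so the lower bound of~\cite{Patrascu11} applies. We match it with a staircase that determines the smallest priority one digit at a time.

\paragraph{Related Techniques and Limitations.}
Our covering theorem is in the spirit of the Erd\H{o}s--Szekeres theorem~\cite{ErdosS35}, the box cover theorem of B\'ar\'any and Lehel~\cite{BaranyL87}, and domination in majority tournaments~\cite{AlonBKKW06}. Its proof uses the classical labeling of a partial order by heights~\cite{Mirsky71}. Searching along a walk is the setting of fractional cascading~\cite{ChazelleG86}, and our weights act as in biased search trees~\cite{BentST85}. Higher-dimensional variants of fractional cascading were studied by Afshani and Cheng~\cite{AfshaniC20} and by Afshani, Nekrich and Staals~\cite{AfshaniNS25}. The latter authors search three-dimensional lower envelopes in $O(\sqrt{\log n})$ time per vertex. Like ours, their method relies on the sparsity of overlays in three dimensions.

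We improve the query time and not the space. The exponent of $\log n$ in our space bound is $2^{O(d)}$, compared with $d-2+\eps$ in~\cite{Nekrich21}. We do not claim optimality for $d\ge6$, where no stronger RAM lower bound is known, and we have not removed the factor $(\log\log n)^2$ for $d\ge7$.

We use the word RAM with $\Theta(\log n)$-bit words and measure space in words. Coordinates and priorities are integers in $\{1,\ldots,n\}$, and priorities are distinct. Word-size integer inputs are reduced to this case by fusion trees~\cite{FredmanW93} in $O(\log n/\log\log n)$ time per query. We set
\[
B=2^{\lceil\log\log n\rceil},\qquad h=\lceil\log_B(n+2)\rceil,\qquad U=B^h,\qquad L=\log_2 U,
\]
so that $h=O(\log n/\log\log n)$ and $L=O(\log n)$, and we write $[U]=\{0,\ldots,U-1\}$. A quantity is \emph{small} if it is $\log^{O(1)}n$. For vectors, $x\le y$ means $x_i\le y_i$ for all $i$, and $x\prec y$ means $x_i<y_i$ for all $i$. The projection of $x$ to a set $S$ of coordinates is $x_S$. We often use the fact that a point can be located among a small number of boxes in $O(1)$ time and small space (Lemma~\ref{lemma:small}).

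Section~\ref{sec:pivot} introduces our partition trees. Section~\ref{sec:cover} proves the covering theorem, which allows us to store only a few of their leaves. Section~\ref{sec:iterated} shows how to search many three-dimensional trees quickly. The data structures for reporting and for minima follow in Sections~\ref{sec:report} and~\ref{sec:minima}. The appendix contains standard reductions, the search used for $d\ge7$, the construction algorithm, and the extension to longer words.

\section{Pivot Trees}
\label{sec:pivot}
A \emph{dyadic interval} is a set $\{a2^e,\ldots,(a+1)2^e-1\}\subseteq[U]$, and a \emph{dyadic box} is a product of dyadic intervals. Two dyadic intervals are either disjoint or nested. For a box $X=\prod_{j=1}^s[a_j,b_j]$ we consider the corners
\[
c_j(X)=(b_1,\ldots,b_j,a_{j+1},\ldots,a_s),\qquad 0\le j\le s.
\]
They lead from the lowest corner $c_0(X)$ to the highest corner $c_s(X)$.

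Let $f:[U]^s\to\{0,\ldots,M\}$ be \emph{monotone}, that is, $x\le y$ implies $f(x)\le f(y)$. The \emph{pivot tree} of $f$ is a binary tree whose nodes are dyadic boxes. Its root is $[U]^s$. A node $X$ is a leaf if $f(c_0(X))=f(c_s(X))$, in which case $f$ is constant on $X$. Otherwise the \emph{pivot} of $X$ is the smallest $j$ with $f(c_{j-1}(X))<f(c_j(X))$. Then $a_j<b_j$, and we obtain the two children of $X$ by halving its $j$-th interval. The height of the tree is at most $D=sL$.

A \emph{chain} is a set of points that are pairwise comparable under $\le$.

\begin{lemma}
\label{lemma:chain}
Every chain meets at most $\Lambda=1+sM(L+1)^s$ leaves of the pivot tree.
\end{lemma}
\begin{proof}
Call an internal node \emph{branching} if the chain meets both of its children. A non-empty chain meets exactly one more leaf than there are branching nodes. The \emph{type} of an internal node $X$ consists of its side lengths, its pivot $j$, and the value $f(c_{j-1}(X))$. There are at most $sM(L+1)^s$ types. We show that two distinct branching nodes $X$ and $Y$ cannot have the same type.

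Suppose they do, and let $j$ be their pivot. Choose chain points $x\in X$ and $y\in Y$, say with $x\le y$. Since $X$ and $Y$ have equal side lengths, each interval of $X$ is either equal to the corresponding interval of $Y$ or lies entirely to its left.

If the $j$-th interval of $X$ lies to the left of that of $Y$, then $c_j(X)\le c_{j-1}(Y)$. Hence
$f(c_j(X))\le f(c_{j-1}(Y))=f(c_{j-1}(X))$, which contradicts the choice of the pivot.

If the $j$-th intervals are equal, then $X$ lies to the left of $Y$ in some coordinate $i\ne j$. Take a chain point $x'$ in the upper child of $X$ and a chain point $y'$ in the lower child of $Y$. Then $x'_i<y'_i$ and $x'_j>y'_j$, so $x'$ and $y'$ are incomparable. This is also a contradiction.
\end{proof}

An axis-parallel line is a chain, so it meets at most $\Gamma=\Lambda(D+1)$ nodes of the tree. If $M$ is small, then so are $\Lambda$ and $\Gamma$.

A pivot tree may be far too large to store. A \emph{truncation} is a subtree that contains the root and in which every node has either both of its children or none. The leaves of a truncation partition $[U]^s$.

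\section{Covering a Set of Queries}
\label{sec:cover}
Let $s=\lceil d/2\rceil$, and let $\cS$ be the family of all $s$-element subsets of $\{1,\ldots,d\}$. Suppose that for each $S\in\cS$ we are given a family $\cF_S$ of at most $r\ge1$ monotone functions from $[U]^S$ to $\{0,\ldots,M\}$. Two points $q,q'\in[U]^d$ are \emph{$S$-equivalent} if, for every $f\in\cF_S$, the projections $q_S$ and $q'_S$ lie in the same leaf of the pivot tree of $f$.

For one fixed $S$ the number of equivalence classes can be huge. The next theorem shows that few classes suffice if each point may use its own $S$.

\begin{theorem}
\label{theor:cover}
Every set $Z\subseteq[U]^d$ has a subset $W$ such that
\begin{description}
\item[(a)] every $q\in Z$ is $S$-equivalent to some point of $W$ for some $S\in\cS$;
\item[(b)] $|W|\le(r\Lambda)^{|\cS|}$.
\end{description}
\end{theorem}
\begin{proof}
Let $W$ be a maximal subset of $Z$ in which no two distinct points are $S$-equivalent for any $S\in\cS$. Maximality gives (a).

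To prove (b), fix $S$. Distinct points of $W$ have distinct projections to $S$, so comparing the projections defines a partial order on $W$. Consider an increasing sequence in this order, and a function $f\in\cF_S$. A leaf is a box, so the members of the sequence that project into a given leaf are consecutive. By Lemma~\ref{lemma:chain}, the leaf of $f$ changes at most $\Lambda-1$ times along the sequence. Between any two consecutive members the leaf changes for some $f\in\cF_S$. Hence the sequence has at most $1+r(\Lambda-1)\le r\Lambda$ members.

For $q\in W$ let $\eta_S(q)\in\{1,\ldots,r\Lambda\}$ be the length of a longest increasing sequence that ends at $q$. Let $q,q'\in W$ be distinct. One of them is at least as large as the other in at least $\lceil d/2\rceil$ coordinates. So they are comparable in the order of some $S\in\cS$, and then $\eta_S(q)\ne\eta_S(q')$. Thus $q\mapsto(\eta_S(q))_{S\in\cS}$ is injective on $W$, and (b) follows.
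\end{proof}

\section{Iterated Search in Three Dimensions}
\label{sec:iterated}
Let $G$ be a graph of small maximum degree $\Delta$. Each vertex $u$ holds a truncation $\cT_u$ of the pivot tree of some monotone function on $[U]^s$, where $s\le3$ and $M$ is small. The functions of different vertices need not be related. Let $N\le n\log^{O(1)}n$ be the total number of nodes in these trees. We are given a point $x\in[U]^s$ and a walk in $G$, one edge at a time. At each vertex we must find the leaf that contains $x$.

\paragraph{Intersecting Nodes.}
For nodes $X$ and $Y$ of any two trees, we write $X\to Y$ if $X\cap Y\ne\emptyset$ and there is at most one coordinate in which the interval of $Y$ is a proper subset of the interval of $X$.

\begin{lemma}
\label{lemma:arrow}
(i) If $X\cap Y\ne\emptyset$, then $X\to Y$ or $Y\to X$.\\
(ii) For every node $X$ and every vertex $v$, the set $\{Y\in\cT_v: X\to Y\}$ contains the root, is closed under taking parents, and has at most $3\Gamma$ elements.
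\end{lemma}
\begin{proof}
The intervals of intersecting dyadic boxes are nested in each coordinate. If neither relation in (i) holds, then each box is shorter than the other in two coordinates, which is impossible for $s\le3$. The first two claims of (ii) are immediate. If $X\to Y$, then the interval of $Y$ contains that of $X$ in all coordinates but at most one. Hence $Y$ meets one of the $s$ axis-parallel lines through $c_0(X)$, and each of these lines meets at most $\Gamma$ nodes of $\cT_v$.
\end{proof}

Part (i) is the only place where we need $s\le3$.

\begin{lemma}
\label{lemma:weights}
There are a small integer $R\ge\max(B,2\Delta+2,4)$ and weights $\omega(X)\ge1$ on the nodes of all trees such that
\begin{description}
\item[(a)] the weight of an internal node is at least the sum of the weights of its children, and at most $R$ times the weight of either child;
\item[(b)] if $X\in\cT_u$, $Y\in\cT_v$, $X\to Y$ and $\delta\ge\max(1,\dist(u,v))$, then $\omega(X)\le R^{\delta}\omega(Y)$;
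\item[(c)] the total weight is at most $4(D+1)N$.
\end{description}
\end{lemma}
\begin{proof}
Let $R$ be the least power of two that is at least $B$ and at least $2(D+1)(2+6\Gamma(\Delta+1))$. For a non-negative vector $g$ indexed by nodes, let $\omega_g(X)$ be the sum of $g$ over the subtree of $X$. For $X\in\cT_u$ and $Y\in\cT_v$ put $\delta(X,Y)=\max(1,\dist(u,v))$. Define
\[
F(g)(Y)=2+\frac{\omega_g(\mathrm{parent}(Y))}{R}+\sum_{X:\,X\to Y}\max\bigl(0,\ \omega_g(X)R^{-\delta(X,Y)}-1\bigr),
\]
where the second term is omitted if $Y$ is a root.

Each entry of $g$ contributes to at most $D+1$ values $\omega_g(X)$. There are at most $(\Delta+1)^\delta$ vertices within distance $\delta$ of a given vertex. So, by Lemma~\ref{lemma:arrow}(ii), the coefficients with which one value $\omega_g(X)$ occurs in $F(g)$ sum to at most
\[
\frac2R+3\Gamma\sum_{\delta\ge1}\Bigl(\frac{\Delta+1}{R}\Bigr)^{\delta}\le\frac{2+6\Gamma(\Delta+1)}{R}\le\frac1{2(D+1)}.
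\]
Hence $\|F(g)-F(g')\|_1\le\frac12\|g-g'\|_1$. Put $g_0=0$ and $g_{i+1}=F(g_i)$. Then $\|g_{i+1}-g_i\|_1\le 2N/2^i$ and $\|g_i\|_1\le4N$. After $O(\log n)$ rounds we reach a vector $g$ with $\|F(g)-g\|_1\le1$, and we set $\omega=\omega_g$.

The first half of (a) holds by definition, and (c) follows from $\|g\|_1\le4N$. Moreover $\omega(Y)\ge g(Y)\ge F(g)(Y)-1$. The right side is at least $1$, at least $\omega(\mathrm{parent}(Y))/R$, and at least $\omega(X)R^{-\delta(X,Y)}$ for every $X$ with $X\to Y$. This gives the remaining claims.
\end{proof}

\paragraph{Descending in One Tree.}
For an internal node $Y$, call a node of its subtree \emph{heavy} if its weight exceeds $\omega(Y)/R$. By (a) there are fewer than $R$ heavy nodes at each depth. We store the heavy nodes and their children in the structure of Lemma~\ref{lemma:small}. Given $x\in Y$, one \emph{step} finds the lowest of these nodes that contains $x$, in $O(1)$ time. That node is a leaf or has weight at most $\omega(Y)/R$. By repeating, we reach the leaf $Z$ that contains $x$ in at most
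\begin{equation}
\label{eq:descent}
1+\log_R\omega(Y)-\log_R\omega(Z)
\end{equation}
steps.

\paragraph{Moving Along the Walk.}
After answering at a vertex $v$ we hold a \emph{state} $(X,\delta,v)$. Here $X$ is a node of some tree $\cT_u$, and
\[
x\in X,\qquad \dist(u,v)\le\delta,\qquad \omega(X)\ge R^{\delta}.
\]
The potential of this state is $\Phi=\delta+\log_R\omega(X)\ge2\delta$. At the first vertex $v_0$ we descend from the root to a leaf $Z$ and take the state $(Z,0,v_0)$. When the walk moves from $v$ to $v'$, we put $\delta'=\delta+1$ and distinguish two cases.

\emph{Case 1: the root of $\cT_u$ has weight less than $R^{\delta'}$.}
Let $Y$ be the root of $\cT_{v'}$. Property (b), applied to the two roots, gives $\log_R\omega(Y)<2\delta'\le\Phi+2$. We descend from $Y$ to a leaf $Z$. The new state is $(Z,0,v')$.

\emph{Case 2: otherwise.}
Let $X'$ be the lowest ancestor of $X$, possibly $X$ itself, with $\omega(X')\ge R^{\delta'}$. If $X'\ne X$, then (a) gives $\omega(X')<R^{\delta'+1}\le R^2\omega(X)$. Whether or not $X'=X$, we therefore have
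\begin{equation}
\label{eq:anchor}
\delta'+\log_R\omega(X')\le\Phi+3.
\end{equation}
We find the lowest node $Y_0\in\cT_{v'}$ with $X'\to Y_0$ and $x\in Y_0$. By Lemma~\ref{lemma:arrow}(ii) it exists, and finding it is a search among a small number of boxes. If $Y_0$ is a leaf, it is the answer and the new state is $(X',\delta',v')$.

If $Y_0$ is not a leaf, let $Y$ be its child that contains $x$. Both $X'$ and $Y$ contain $x$, but $X'\to Y$ fails. So $Y\to X'$ by Lemma~\ref{lemma:arrow}(i). Now (b) and~\eqref{eq:anchor} give $\log_R\omega(Y)\le\Phi+3$. We descend from $Y$ to a leaf $Z$, and the new state is $(Z,0,v')$.

Let $\Phi'$ be the new potential. By~\eqref{eq:descent} and~\eqref{eq:anchor}, every move takes $O(1)$ time plus at most $4+\Phi-\Phi'$ descent steps. Potentials are non-negative. Hence a walk of $\tau$ moves takes at most $4\tau+1+\log_R(4(D+1)N)=O(\tau+h)$ descent steps, including those at $v_0$.

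We store a record for every triple $(X,\delta,v)$ with $X\in\cT_u$, $\dist(u,v)\le\delta$ and $\omega(X)\ge R^\delta$. For each neighbor $v'$ of $v$, the record says which case applies. In Case 2 it also holds the structure of Lemma~\ref{lemma:small} for finding $Y_0$, and a pointer to the record $(X',\delta',v')$. Every leaf $Z\in\cT_v$ points to the record $(Z,0,v)$. A record has small size, and the number of records for a node $X$ is at most
\[
\sum_{0\le\delta\le\log_R\omega(X)}(\Delta+1)^\delta\le2\omega(X).
\]
By (c), the total space is $N\log^{O(1)}n$. We have proved the following.

\begin{theorem}
\label{theor:iterated}
For $s\le3$ there is a data structure of size $N\log^{O(1)}n$ that, given $x\in[U]^s$ and a walk of $\tau$ moves in $G$, finds the leaf containing $x$ at every visited vertex in $O(\tau+h)$ total time. Each move may depend on the earlier answers.
\end{theorem}

\section{Range Reporting in Five and More Dimensions}
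\label{sec:report}
Let $d\ge4$, $m=\lfloor d/2\rfloor$ and $s=\lceil d/2\rceil$. In five dimensions $m=2$ and $s=3$. Let $P$ be a non-empty subset of the input. We describe a structure of size $|P|\log^{O(1)}n$ that reports, for a query $q\in[U]^d$, all $p\in P$ with $p\prec q$. Section~\ref{sec:standard} reduces general boxes to such queries. In what follows $T$ is a set of $m$ coordinates and $S$ is its complement.

\paragraph{Levels and Cells.}
A \emph{level-$\ell$ interval}, $0\le\ell\le h$, is a dyadic interval of length $B^{h-\ell}$. These intervals form a tree of degree $B$. Let $I_\ell(a)$ be the level-$\ell$ interval that contains $a$.

For $p\prec q$ let $\lambda_i(p,q)$ be the smallest $\ell$ with $p_i\notin I_\ell(q_i)$. Then $1\le\lambda_i\le h$, and $p_i$ lies to the left of $I_\ell(q_i)$ exactly when $\ell\ge\lambda_i$. We call the box $\prod_i I_{\lambda_i(p,q)}(q_i)$ a \emph{cell of $p$}. It contains $q$. Each of its intervals is a child of an interval containing $p_i$, so $p$ has at most $(hB)^d$ cells.

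A \emph{$T$-node} $v$ is a product of intervals of arbitrary levels, one for each coordinate in $T$. Its lowest corner is $\low(v)$. A \emph{parent} of $v$ is obtained by replacing one interval with its parent, and $v$ is then a child of that $T$-node. For $x\in[U]^S$ let
\[
P(v,x)=\{\,p\in P:\ p_T\prec\low(v),\ p_S\prec x\,\}.
\]
For a query $q$ and a vector $\ell\in\{0,\ldots,h\}^T$ let $v(\ell)=\prod_{i\in T}I_{\ell_i}(q_i)$. Then
\begin{equation}
\label{eq:levels}
P(v(\ell),q_S)=\{\,p\in P:\ p\prec q,\ \lambda_T(p,q)\le\ell\,\}.
\end{equation}

\paragraph{The Data Structure.}
Let $t=\lceil\log^dn\rceil$. For a $T$-node $v$ put $f_v(x)=1$ if $|P(v,x)|>t$, and $f_v(x)=0$ otherwise. This function is monotone.

For every $p\in P$ and every cell $C$ of $p$ we apply Theorem~\ref{theor:cover} with $Z=C$ and
\[
\cF_S=\{\,f_v:\ v \mbox{ is a $T$-node that contains the projection } C_T\,\}.
\]
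Here $r\le(h+1)^m$ and $M=1$, so the resulting set $W$ is small. For every $q'\in W$, every $S$ and every $f_v\in\cF_S$, we \emph{mark} the leaf of the pivot tree of $f_v$ that contains $q'_S$.

A $T$-node $v$ is \emph{active} if its pivot tree has a marked leaf. Parents of active $T$-nodes are active. For an active $v$ we store the smallest truncation $\cT_v$ that contains all marked leaves. The total number of nodes in these trees is $|P|\log^{O(1)}n$.

Let $G_T$ be the graph on the active $T$-nodes that joins each of them to its parents. Its degree is at most $m(B+1)$. If $d\le6$, then $s\le3$ and we store $G_T$ as in Theorem~\ref{theor:iterated}. If $d\ge7$, we store each $\cT_v$ as in Lemma~\ref{lemma:single}, which finds a leaf in $O((\log\log n)^2)$ time.

Fix an order of the coordinates in $T$. Let $v$ be an active $T$-node whose levels are all positive, and let $X$ be a marked leaf of $\cT_v$ on which $f_v=0$. We define $\lst(X)$ as the set of all $p\in P(v,c_s(X))$ such that, for every coordinate $i\in T$ \emph{except the second}, $p_i$ lies in the parent of the $i$-th interval of $v$. This list has at most $t$ points. We store the orthants $\{x: p_S\prec x\}$ of these points as in Lemma~\ref{lemma:small}. If $v=v(\ell)$ and $q_S\in X$, then by~\eqref{eq:levels} the points of $\lst(X)$ with $p_S\prec q_S$ are exactly the points $p\prec q$ of $P$ for which
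\begin{equation}
\label{eq:list}
\lambda_i(p,q)\le\ell_i \mbox{ in the second coordinate of $T$, and }
\lambda_i(p,q)=\ell_i \mbox{ in its other coordinates.}
\end{equation}

Finally, we keep $P$ in an ordinary range tree~\cite{Bentley80}, which has query time $O(\log^dn+k)$.

\paragraph{Answering a Query.}
A \emph{probe} at $\ell$ finds the leaf of $\cT_{v(\ell)}$ that contains $q_S$. The probe \emph{succeeds} if $v(\ell)$ is active and this leaf is marked. Otherwise it \emph{fails}.

\begin{lemma}
\label{lemma:probe}
For every $p\in P$ and every $q$ with $p\prec q$ there is a set $T$ such that the probes at all $\ell\le\lambda_T(p,q)$ succeed.
\end{lemma}
\begin{proof}
Let $C=\prod_i I_{\lambda_i(p,q)}(q_i)$, and let $W$ be the set chosen for this cell of $p$. By Theorem~\ref{theor:cover}(a), $q$ is $S$-equivalent to some $q'\in W$ for some $S$. Let $T$ be the complement of $S$. If $\ell\le\lambda_T(p,q)$, then $v(\ell)$ contains $C_T$, so $f_{v(\ell)}\in\cF_S$. Therefore $q_S$ lies in the same leaf as $q'_S$, and that leaf is marked.
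\end{proof}

We write $\ell=(i,j,\ell')$, where $i$ and $j$ are the levels of the first two coordinates of $T$. For every $T$ and every $\ell'\in\{1,\ldots,h\}^{m-2}$ we run the following \emph{staircase}. In five dimensions $\ell'$ is empty and there are ten staircases in all. Set $j=h$, and for $i=1,\ldots,h$ do the following.
\begin{enumerate}
\item While $j\ge1$ and the probe at $(i,j,\ell')$ fails, decrease $j$ by one. If $j=0$, end the staircase.
\item Let $X$ be the marked leaf just found. If the function is $1$ on $X$, abandon all staircases and answer the query with the range tree.
\item Otherwise collect the points $p\in\lst(X)$ with $p_S\prec q_S$.
\end{enumerate}
If the range tree is never used, we output the collected points.

If the range tree is used, then $k>t$ by~\eqref{eq:levels}, so it answers the query in $O(k)$ time. Suppose that it is not used. Every collected point lies in the query range by~\eqref{eq:list}. Conversely, let $p\prec q$, take $T$ from Lemma~\ref{lemma:probe}, and write $\lambda_T(p,q)=(i^*,j^*,\ell')$. In the staircase for $T$ and $\ell'$, no probe at $(i,j^*,\ell')$ with $i\le i^*$ can fail. Hence $j\ge j^*$ when round $i^*$ reaches Step 3, and $p$ is collected there by~\eqref{eq:list}. This argument does not need the successful probes to form a monotone set.

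By~\eqref{eq:list}, each point is collected at most once for each $T$. So collecting takes $O(1)$ time per probe and $O(k)$ additional time, even if the staircases are abandoned. We remove duplicates with one flag per point, and clear the flags afterwards.

\paragraph{Query Time.}
We link the probes of a staircase into a walk of $O(h)$ moves in $G_T$. The walk starts at $v(0,\ldots,0)$ and descends to $v(0,0,\ell')$. If it meets an inactive $T$-node on the way, then all probes of this staircase would fail and we skip it. Otherwise it descends in the second coordinate to the last active $T$-node $v(0,j_0,\ell')$. All probes with $j>j_0$ would fail, so we begin with $j=j_0$.

Just before the probe at $(i,j,\ell')$, the walk stands at the active $T$-node $v(i-1,j,\ell')$. It moves to the child $v(i,j,\ell')$ if this child is active. After a successful probe it stays there. After a failed probe it returns, if it has moved, and goes to the parent $v(i-1,j-1,\ell')$. Each edge is selected in $O(1)$ time from a base-$B$ digit of $q$.

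For $d\le6$ a staircase therefore takes $O(h)$ time by Theorem~\ref{theor:iterated}. For $d\ge7$ it takes $O(h(\log\log n)^2)$ time. There are $O(h^{m-2})$ staircases. With the reduction of Section~\ref{sec:standard} and the construction of Section~\ref{sec:construct} we obtain our main results.

\begin{theorem}
\label{theor:five}
Five-dimensional orthogonal range reporting queries can be answered in worst-case time $O(\log n/\log\log n+k)$ by a data structure with $n\log^{O(1)}n$ space and deterministic construction time.
\end{theorem}

\begin{theorem}
\label{theor:general}
For every constant $d\ge4$, with $n\log^{O(1)}n$ space and deterministic construction time, $d$-dimensional orthogonal range reporting queries can be answered in time
\[
O\bigl((\log n/\log\log n)^{\lfloor d/2\rfloor-1}\cdot\varphi+k\bigr),
\]
where $\varphi=1$ for $d\le6$ and $\varphi=(\log\log n)^2$ for $d\ge7$. In particular, the query time is $O(\log^{\lfloor d/2\rfloor-1}n+k)$ for every $d\ge4$.
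\end{theorem}

The query time in Theorem~\ref{theor:five} is optimal for near-linear space, because four-dimensional emptiness is a special case~\cite{Patrascu11}.

\section{Three-Dimensional Range Minima}
\label{sec:minima}
Now let $d=3$, so that $|T|=1$ and $|S|=2$. Let $\pi(p)$ be the priority of $p$. As before we consider a subset $P$ and the range $\{p\in P: p\prec q\}$. We compute at most three \emph{candidates}, one for each $T$. If the range is not empty, one of the candidates is its smallest priority.

For a $T$-node $v$ let $\mu_v(x)$ be the smallest priority in $P(v,x)$, or $U-1$ if this set is empty. For an interval $K$ of level less than $h$, let $g_{v,K}(x)$ be the number of children of $K$ that lie entirely to the right of $\mu_v(x)$. This is a monotone function with values in $\{0,\ldots,B\}$. Number the children of $K$ from $0$ to $B-1$, left to right. If $\mu_v(x)\in K$, then $\mu_v(x)$ lies in child number $B-1-g_{v,K}(x)$.

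For every $p\in P$ and every cell $C$ of $p$ we apply Theorem~\ref{theor:cover} with $Z=C$ and
\[
\cF_S=\{\,g_{v,K}:\ C_T\subseteq v,\ \pi(p)\in K\,\}.
\]
Here $r\le(h+1)^2$ and $M=B$ are small. We mark leaves and truncate the trees as in Section~\ref{sec:report}, and each marked leaf stores the value of its function. A pair $(v,K)$ is active if its tree has a marked leaf. The active pairs are closed under replacing $v$ or $K$ with its parent. These replacements define a graph of degree at most $2(B+1)$, which we store as in Theorem~\ref{theor:iterated}. The total space is $|P|\log^{O(1)}n$.

A probe at $(j,K)$ looks for $q_S$ in the tree of $(v(j),K)$, and it succeeds if it finds a marked leaf. The proof of Lemma~\ref{lemma:probe} shows that for every $p\prec q$ there is a set $T$ such that
\begin{equation}
\label{eq:minprobe}
\mbox{the probe at $(j,K)$ succeeds whenever $j\le\lambda_T(p,q)$ and $\pi(p)\in K$.}
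\end{equation}

For each $T$ we start with $j=h$ and $K=[U]$, and we repeatedly probe at $(j,K)$. If the probe fails, we decrease $j$ by one. If it succeeds with a value $g<B$, we replace $K$ with its child number $B-1-g$. We stop without a candidate if $j=0$ or if the value is $B$. When $K$ has shrunk to a single number, this number is the candidate.

Let $p$ be the point of smallest priority in the range. Take $T$ from~\eqref{eq:minprobe}, and put $j^*=\lambda_T(p,q)$. We claim that the run for $T$ maintains $j\ge j^*$ and $\pi(p)\in K$. By~\eqref{eq:minprobe}, a probe can fail only if $j>j^*$. For $j\ge j^*$, equation~\eqref{eq:levels} gives $\mu_{v(j)}(q_S)=\pi(p)$, so a successful probe selects the child that contains $\pi(p)$. This proves the claim, and the candidate for this $T$ is $\pi(p)$.

There are at most $2h$ probes for each $T$, and they can again be linked into a walk of $O(h)$ moves. We first descend to the last active pair $(v(j_0),[U])$ and begin with $j=j_0$. While $K=[U]$, all probes are at active pairs. Later, let $K'$ be the parent of $K$. The pair $(v(j),K')$ is active, because a probe at $(j',K')$ succeeded for some $j'\ge j$. We make the probe at $(j,K)$ from this pair. By Theorem~\ref{theor:iterated} the total time is $O(h)$.

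For a general query box, the reduction of Section~\ref{sec:standard} yields $O(1)$ candidates in total. We look them up in an array indexed by priority and discard those that are not the priority of a point in the box. The smallest remaining candidate gives the answer. If none remains, the box is empty.

\begin{theorem}
\label{theor:minima}
Three-dimensional orthogonal range minima queries can be answered in worst-case time $O(\log n/\log\log n)$ by a data structure with $n\log^{O(1)}n$ space and deterministic construction time.
\end{theorem}

\appendix
\section{Small Sets of Boxes and Reduction to Dominance Queries}
\label{sec:standard}
\begin{lemma}
\label{lemma:small}
A small set of boxes in $[U]^s$ can be stored in small space so that, for any $x\in[U]^s$, we find in $O(1)$ time a pointer to the list of the boxes that contain $x$, together with any precomputed information that depends only on this list.
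\end{lemma}
\begin{proof}
The boundaries of $\kappa$ boxes cut $[U]^s$ into a grid with at most $(2\kappa+1)^s$ regions, and the list is the same throughout each region. We tabulate the answers. The region of $x$ is found with one fusion tree~\cite{FredmanW93} per coordinate, which takes $O(1)$ time on a small set of keys.
\end{proof}

The reduction of general boxes to dominance queries is the usual range tree argument. For every dyadic box that contains an input point, and for each of the $2^d$ ways to reflect coordinates by $a\mapsto n+1-a$, we build the dominance structure on the points in that box. A point lies in $(L+1)^d$ dyadic boxes, so the total space stays near-linear. We index these structures by a B-tree of degree $B$ whose nodes are fusion trees. A look-up takes $O(h)$ time.

Let $[a,b]$ be an interval of the query box. If $a=b$, it is itself dyadic. Otherwise let $H^-$ and $H^+$ be the two halves of the shortest dyadic interval that contains $a$ and $b$. They are determined in $O(1)$ time by the highest bit in which $a$ and $b$ differ. Then $[a,b]$ is the disjoint union of $H^-\cap[a,\infty)$ and $H^+\cap(-\infty,b]$. Doing this in every coordinate splits the query into at most $2^d$ disjoint parts, each of which is a dominance query on the points of one dyadic box.

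\section{Point Location in a Single Tree}
\label{sec:single}
\begin{lemma}
\label{lemma:single}
For any constant $s$, a truncation with $N\le n^{O(1)}$ nodes can be stored in $N\log^{O(1)}n$ space so that the leaf containing a given point is found in $O((\log\log n)^2)$ time.
\end{lemma}
\begin{proof}
Let $Y$ be an internal node with $\nu$ nodes in its subtree, and put $\rho=\nu^{1/(2s)}$. Consider the nodes of this subtree whose own subtrees have more than $\nu/\rho$ nodes, together with their children. There are at most $3\rho(D+1)$ of them, so their boundaries define a grid with $O(\nu^{1/2}D^s)$ regions. For each region inside $Y$ we store the lowest of these nodes that contains it. We find the region of a point by $s$ predecessor searches, each in $O(\log\log n)$ time~\cite{Willard83}. The subtree sizes sum to at most $(D+1)N$ over all $Y$, which gives the space bound.

One such search leads from $Y$ to a leaf or to a node with at most $\nu^{1-1/(2s)}$ nodes in its subtree. Hence $O(\log\log n)$ searches lead from the root to a leaf.
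\end{proof}

\section{Construction Algorithm}
\label{sec:construct}
In this section \emph{quickly} means in deterministic $\log^{O(1)}n$ time. Using range trees for counting, reporting and minima~\cite{Bentley80}, we can quickly evaluate $f_v$ or $g_{v,K}$ at any point, and quickly compute any $\lst(X)$. So we can quickly follow the path from the root of a pivot tree to the leaf that contains a given point.

We construct the set $W$ for a cell $C$ greedily. For fixed $q'$ and $S$, the points that are $S$-equivalent to $q'$ form a box, which we compute by intersecting a small number of leaves. The points covered by the current $W$ thus form a union of a small number of boxes. By checking the grid defined by these boxes and $C$, we quickly find an uncovered point of $C$ or conclude that none exists. An uncovered point is added to $W$. The proof of Theorem~\ref{theor:cover} shows that this process ends after a small number of rounds. All marked paths are therefore generated in near-linear time, and we merge them into trees by sorting.

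The weights of Lemma~\ref{lemma:weights} require $O(\log n)$ evaluations of $F$. In one evaluation, a node $X\in\cT_u$ contributes to the last sum only at vertices within distance $\log_R\omega_g(X)$ of $u$. There are $O(1+\omega_g(X))$ such vertices. At each of them we quickly list the nodes $Y$ with $X\to Y$ by a traversal from the root, using Lemma~\ref{lemma:arrow}(ii). Since $R$ is a power of two, all numbers are dyadic rationals with a small number of bits. Thus the weights are computed in $N\log^{O(1)}n$ time.

The records and tables are then filled in quickly per entry. The predecessor structures of Lemma~\ref{lemma:single} use deterministic dictionaries~\cite{HagerupMP01}.

\section{Longer Words}
\label{sec:words}
For near-linear space and $w$-bit words, the lower bound of~\cite{Patrascu11} is $\Omega(\log_wn)$. Our structures match it for every $w$.

\begin{theorem}
\label{theor:words}
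For every word size $w\ge\log n$, five-dimensional reporting queries can be answered in $O(1+\log_wn+k)$ time and three-dimensional range minima queries in $O(1+\log_wn)$ time, using $n\log^{O(1)}n$ words. There is a constant $c$ such that $O(n)$ words suffice when $w\ge\log^cn$.
\end{theorem}
\begin{proof}
Our constructions remain valid for every power of two $B$ with $\log n\le B\le n$ if \emph{small} is read as $B^{O(1)}$. There is then a constant $c_0$ with the following properties. Apart from the fusion trees, the structure consists of $O(nB^{c_0})$ fields of $O(\log n)$ bits. A query performs $O(h)$ predecessor searches in sets of at most $B^{c_0}$ such fields, and $O(h+k)$ other operations.

Let $c=c_0+1$. If $w<\log^cn$, then $\log w=O(\log\log n)$ and Theorems~\ref{theor:five} and~\ref{theor:minima} apply. Otherwise let $B$ be the least power of two that is at least $\max(\log n,\min(w,n)^{1/c})$. Then $h=O(1+\log_wn)$ and $B^{c_0}\log n=O(w)$. So the fields can be packed into $O(n)$ words. Each searched set occupies $O(1)$ words and is searched in $O(1)$ time by parallel comparison~\cite{FredmanW93}, which replaces its fusion tree.
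\end{proof}

\end{document}
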